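\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\Qbar{\overline{\mathbf{Q}}}
\newcommand\card{\mathrm{card}}

\title{\Large A direct proof of Surroca's bound for the algebraic values of a transcendental analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small By a theorem of Surroca, the graph of a transcendental analytic function over a compact disc has fewer than $\gamma D^3N^2$ algebraic points of degree at most $D$ and logarithmic height at most $N$, for an unbounded set of values of $N$. We prove this directly, with the same constant, without Siegel's lemma over number fields and without extrapolation.}
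\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Nous red\'emontrons la majoration en $\gamma D^3N^2$ de Surroca, avec la m\^eme constante, sans lemme de Siegel sur les corps de nombres et sans extrapolation.}
\end{quote}

\noindent\textbf{Version fran\c caise abr\'eg\'ee}

\medskip

Soit $f$ transcendante et holomorphe au voisinage d'un disque ferm\'e. Le principe des tiroirs, appliqu\'e aux coefficients de Taylor, fournit un polyn\^ome non nul $P\in\Z[X,Y]$ tel que $F(z)=P(z,f(z))$ soit tr\`es petite sur ce disque. La hauteur $N$ n'est choisie qu'ensuite, \`a partir du maximum de $|F|$. D'apr\`es l'in\'egalit\'e de Liouville, $P$ s'annule aux points du graphe de degr\'e $\le D$ et de hauteur $\le N$ situ\'es au-dessus du disque. D'apr\`es le lemme de Schwarz, $F$ a moins de $\gamma D^3N^2$ z\'eros dans ce disque.

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction and result}

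Let $f$ be analytic on the open disc $D(0,R)$, where $0<R\le\infty$. Assume that $f$ is transcendental, meaning that $P(z,f(z))\not\equiv0$ for every nonzero $P\in\C[X,Y]$. The graph of $f$ may contain very few algebraic points: that of $e^z$ contains only $(0,1)$. At the other extreme, St\"ackel \cite{stackel} showed that a transcendental entire function can map all of $\Qbar$ into $\Qbar$.

To count such points, one bounds their degree and their absolute logarithmic height $h$. For $0<r<R$, an integer $D\ge1$ and a real $N\ge0$, let $\Sigma_{D,N}(f,r)$ consist of the algebraic numbers $\alpha$ with $|\alpha|\le r$ for which $f(\alpha)$ is algebraic and
$$[\Q(\alpha,f(\alpha)):\Q]\le D,\qquad \max\{h(\alpha),h(f(\alpha))\}\le N.$$
We give a new proof of the main theorem of \cite{note}.

\begin{theorem}[Surroca]\label{main}
Let $0<r<R\le\infty$, and let $f$ be analytic on $D(0,R)$ and transcendental. Choose any real $\rho$ with $r<\rho<R$, and put
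$$q=\frac{\rho^2+r^2}{2r\rho}>1,\qquad \gamma=\frac{72}{(\log q)^2}.$$
Then, for each integer $D\ge1$, there are arbitrarily large real numbers $N$ such that
$$\card\,\Sigma_{D,N}(f,r)<\gamma D^3N^2 .$$
\end{theorem}

Transcendence is the standing assumption of \cite{note}, and is explicit in the statement of the full version \cite{imrn}. It is needed, as $f(z)=z$ shows. For finite $R$, letting $\rho\to R$ gives every constant larger than $2(6/c_0)^2$, where $c_0=\log\frac{R^2+r^2}{2rR}$. This is exactly the range obtained in \cite{note,imrn}. For $R=\infty$ it gives every positive constant. Surroca also constructs functions for which the bound fails along another unbounded sequence of heights, so the good values of $N$ have to depend on $f$.

The proof in \cite{note,imrn} is by contradiction. Assuming that the bound fails for all large $N$, it selects a subset of prescribed size in each $\Sigma_{D,N}(f,r)$. The Siegel lemma of Gramain, Mignotte and Waldschmidt \cite{gmw}, for equations over several number fields, gives an auxiliary function vanishing on the first subset. An induction on the height then extends the vanishing to all the others. Gasbarri's version for Riemann surfaces, over a fixed number field, is also proved by contradiction with a Siegel lemma \cite{gasbarri}.

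Here the auxiliary function $F$ is built first, with no reference to algebraic points, and \emph{the height $N$ is then defined by a formula from the maximum of $|F|$ on the disc $|z|\le r$}. If this maximum is much smaller than expected, $F$ may have more zeros, but $N$ increases in proportion and $N^2$ increases faster. So no quantitative lower bound for the maximum is needed. The contradiction hypothesis, the subsets, the lemma of \cite{gmw} and the induction all disappear. What remains is one use each of the box principle, Liouville's inequality and Schwarz's lemma.

None of these tools is new. Auxiliary functions with small Taylor coefficients, as in Lemma~\ref{aux}, are Waldschmidt's ``universal'' auxiliary functions (\cite{w81}; see also \cite[\S3]{survey}). Wilkie \cite{wilkie} and Habegger \cite{habegger} used such functions to count points. Bounding the number of zeros by a ratio of maxima is classical, and appears in this setting in \cite[\S3]{gasbarri}. The contribution of this note is the choice of $N$ in \S\ref{conclusion}, which we have not found in earlier proofs. All three lemmas are proved below.

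\section{Proof of Theorem \ref{main}}

We write $|F|_t=\max_{|z|\le t}|F(z)|$. The length $L(P)$ of a polynomial $P$ is the sum of the absolute values of its coefficients.

\subsection{Two classical inequalities}

The following textbook facts (see \cite{dalag}) are also used in \cite{note,imrn}. We recall their proofs for completeness.

\begin{lemma}[Schwarz]\label{schwarz}
If $F$ is analytic on $D(0,R)$ and vanishes at $s$ distinct points of the disc $|z|\le r$, then $|F|_r\le q^{-s}|F|_\rho$.
\end{lemma}

\begin{proof}
For $|a|\le r$, the function $b_a(z)=\rho(z-a)/(\rho^2-\bar az)$ satisfies
$$1-|b_a(z)|^2=\frac{(\rho^2-|a|^2)(\rho^2-|z|^2)}{|\rho^2-\bar az|^2}.$$
The right side is $0$ for $|z|=\rho$, and is at least $(\rho^2-r^2)^2/(\rho^2+r^2)^2=1-q^{-2}$ for $|z|\le r$. So $|b_a|=1$ on the circle $|z|=\rho$, and $|b_a|_r\le1/q$. Write $F=G\prod b_a$, with $a$ running over the $s$ zeros. By the maximum principle, $|G|_r\le|G|_\rho=|F|_\rho$, and the lemma follows.
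\end{proof}

\begin{lemma}[Liouville]\label{liouville}
Let $P\in\Z[X,Y]$ have degree at most $T$ in each variable. Let $\alpha,\beta\in\C$ be algebraic, of height at most $N$, with $[\Q(\alpha,\beta):\Q]\le D$. If $P(\alpha,\beta)\ne0$, then
$$|P(\alpha,\beta)|\ge L(P)^{1-D}e^{-2DTN}.$$
\end{lemma}

\begin{proof}
Let $K=\Q(\alpha,\beta)$ have degree $d$. Let $v$ run over the embeddings of $K$ into $\C$ and into the fields $\Qbar_p$, so that $\prod_v\max(1,|x|_v)=e^{dh(x)}$ for $x\in K$. We have
$$|P(\alpha,\beta)|_v\le c_v\max(1,|\alpha|_v)^T\max(1,|\beta|_v)^T,$$
where $c_v=L(P)$ for the $d$ complex embeddings and $c_v=1$ for the others. Insert this in the product formula $\prod_v|P(\alpha,\beta)|_v=1$, for every $v$ except the inclusion $K\subset\C$. This gives $1\le|P(\alpha,\beta)|\,L(P)^{d-1}e^{2dTN}$. Finally, $d\le D$ and $L(P)\ge1$.
\end{proof}

\subsection{Choice of parameters}

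Fix $D\ge1$. For a positive integer $n$, put
$$T=3Dn,\qquad m=2Dn^2,\qquad B=q^{n^2},\qquad\mbox{so that}\quad B^D=q^{m/2}.$$
The notation $o(1)$ refers to $n\to\infty$, with $f,r,\rho$ and $D$ fixed.

\subsection{The auxiliary function}

\begin{lemma}\label{aux}
For every sufficiently large $n$, there is a nonzero $P\in\Z[X,Y]$, of degree less than $T$ in each variable, such that $P$ and $F(z)=P(z,f(z))$ satisfy
$$L(P)\le B,\qquad |F|_\rho\le B,\qquad |F|_r<Bq^{-m}.$$
\end{lemma}

\begin{proof}
Put $M=\max(1,\rho,|f|_\rho)$ and $H=B/(T^2M^{2T})$. The first two inequalities hold for every $P$ of degree less than $T$ in each variable whose coefficients lie in $[-H,H]$. For such a $P$, Cauchy's inequalities give
$$P(z,f(z))=\sum_{k\ge0}a_k(z/\rho)^k\qquad\mbox{with}\quad|a_k|\le B.$$

Partition the square $\{w\in\C:\ |\mathrm{Re}\,w|\le B,\ |\mathrm{Im}\,w|\le B\}$ into $\lceil nq^m\rceil^2$ equal square cells. Each has diameter at most $3Bq^{-m}/n$. To each $P$ as above with integer coefficients in $[0,H]$, attach the list of the cells containing $a_0,\dots,a_{m-1}$. There are at least
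$$H^{T^2}=q^{(9+o(1))D^2n^4}$$
such polynomials, and at most
$$\lceil nq^m\rceil^{2m}=q^{(8+o(1))D^2n^4}$$
lists. So, for large $n$, two distinct polynomials have the same list.

Let $P$ be their difference. Its coefficients lie in $[-H,H]$, so $|a_k|\le B$ for all $k$. Moreover $|a_k|\le3Bq^{-m}/n$ for $k<m$. Summing over $k<m$ and over $k\ge m$, we get
$$|F|_r\le\frac{Bq^{-m}}{1-r/\rho}\left(\frac3n+\Big(\frac{qr}{\rho}\Big)^m\right).$$
Since $qr/\rho=(1+r^2/\rho^2)/2<1$, this is less than $Bq^{-m}$ for large $n$.
\end{proof}

\subsection{Choice of the height and conclusion}\label{conclusion}

Take $P$ and $F$ as in Lemma~\ref{aux}. Since $f$ is transcendental, the analytic function $F$ is not identically zero, so $|F|_r>0$. Define real numbers $u$ and $N$ by
$$|F|_r=Bq^{-u},\qquad N=\frac{u\log q}{4DT}.$$
Then $u>m$ and $e^{2DTN}=q^{u/2}$.

Every $\alpha\in\Sigma_{D,N}(f,r)$ is a zero of $F$, since otherwise Lemma~\ref{liouville} would give
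$$|F(\alpha)|\ge B^{1-D}e^{-2DTN}=Bq^{-(m+u)/2}>Bq^{-u}=|F|_r.$$
As $|F|_\rho\le B$, Lemma~\ref{schwarz} shows that $F$ has at most $u$ distinct zeros in the disc $|z|\le r$. Therefore
$$\card\,\Sigma_{D,N}(f,r)\le u<\frac{u^2}{m}=\frac{16D^2(3Dn)^2N^2}{2Dn^2(\log q)^2}=\gamma D^3N^2 .$$
Finally, $u>m$ gives $N>n\log q/(6D)$, and $n$ can be taken as large as we please. This proves Theorem~\ref{main}.\hfill$\Box$

\end{document}
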